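\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\rT}{\mathrm T}
\newcommand{\rB}{\mathrm B}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dgr}{d_{\mathrm{gr}}}

\begin{document}

\title[Inhomogeneous trees inside the Brownian tree]{Random trees constructed
inhomogeneously are subtrees of the Brownian tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

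\begin{abstract}
Ross and Wen proved that a periodic variant of R\'emy's algorithm converges to the
real tree obtained by line-breaking at rate $(\ell+1)t^\ell dt$, and asked for the
contour process and the finite-dimensional distributions of that tree. We answer both
questions. Up to an independent scale factor, the tree is a subtree of the Brownian
continuum random tree. Its contour process is a Brownian excursion, restricted to an
explicit random closed set and run according to the local time of that set. The same
coupling yields an almost sure scaling limit when an arbitrary history-dependent rule
decides at which steps leaves are added, and it places Ford's trees of parameter at
least $1/2$ inside the Brownian tree. For real $\ell$, the line-breaking tree can be
embedded if and only if $\ell\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

A scaling limit of random trees becomes a working tool once it can be described in
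several ways. A growth procedure is often the best route to a convergence theorem,
whereas calculations call for exact distributions, or for a stochastic process that
encodes the tree. This paper concerns a family of continuum trees that has so far been
described only through growth procedures.

We regard trees as rooted metric spaces, usually carrying a probability measure, and
compare them in the Gromov--Hausdorff (GH) and Gromov--Hausdorff--Prokhorov (GHP)
topologies. We write $r\cdot T$ for the tree $T$ with distances multiplied by $r$. A
continuous function $f\ge0$ on $[0,1]$ that vanishes at both ends \emph{codes} a
compact measured real tree, and is called a \emph{contour process} of that tree. The
definitions are in Section~\ref{sec:gh}.

The model for such a theory is the Brownian continuum random tree of Aldous
\cite{A1,A3}. It can be specified by any one of the following:
\begin{enumerate}
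\item a sequence of rescaled combinatorial trees, such as those grown by R\'emy's
algorithm \cite{Remy};
\item a Poisson line-breaking construction;
\item its contour process, which is a Brownian excursion;
\item its finite-dimensional distributions, that is, the laws of the subtrees spanned
by the root and $k$ independent samples from its measure.
\end{enumerate}

Ross and Wen \cite{RW} modified R\'emy's algorithm so that a leaf is added only at
every $\ell$th step. They showed that the resulting trees converge to a line-breaking
tree, which gives analogues of Items (1) and (2). These limits belong to the class
studied by Curien and Haas \cite{CH17}, have Hausdorff dimension $1+1/\ell$, and arise
also from choice spanning trees \cite{AS}. For $\ell\ge2$ the growth process has
neither exchangeable leaves nor the Markov branching property. Finding analogues of
Items (3) and (4) is the first open problem posed in \cite[Section~1.1]{RW}.

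We find both analogues. The main point is that Item (3) requires no new process: for
every $\ell$, the contour is what remains of a Brownian excursion after certain
sub-excursions have been erased. Behind this lies a coupling that realizes a large
class of inhomogeneous growth processes, with their exact graph distances, inside the
ordinary R\'emy chain.

\subsection{Main results}

Throughout, $\be$ is $\sqrt2$ times a standard Brownian excursion of duration one, and
$(\cB,d)$ is the tree that it codes. Given $\ell$, put
\[
\alpha=\frac{\ell}{\ell+1},\qquad \delta=\frac1{\ell+1},\qquad
c=\frac{\ell^\alpha}{\ell+1}.
\]

\subsubsection*{Construction of the combinatorial trees}
Our combinatorial trees are drawn in the plane. The root has degree one and does not
count as a leaf. Each edge has two \emph{sides}, and the walk around the tree passes
along every side once.

Fix $\theta\in(0,1]$. An edge has weight $\theta$ if it ends in a leaf, and weight $1$
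otherwise. Each side has half the weight of its edge. Let $\rT(0)$ be a single edge. At
step $n\ge1$, choose a side of $\rT(n-1)$ with probability proportional to its weight,
and insert a vertex in the corresponding edge. Then choose $\xi_n\in\{0,1\}$. If
$\xi_n=1$, attach a new leaf to the inserted vertex, on the chosen side. The result is
$\rT(n)$.

A \emph{rule} specifies each $\xi_n$ as an arbitrary function of the sides chosen at
steps $1,\dots,n$. A rule in which the $\xi_n$ are constants is a \emph{schedule}. The
total weight of $\rT(n)$, and the normalization we shall use, are
\[
w_n=\theta+n+\theta(\xi_1+\dots+\xi_n),\qquad
b_n=\prod_{j=0}^{n-1}\Bigl(1+\frac1{w_j}\Bigr).
\]
Note that $n<w_n\le 2n+1$. Let $H_n:[0,1]\to[0,\infty)$ record the distance to the
root during a walk around $\rT(n)$ at constant speed.

The \emph{periodic model} of \cite{RW} has $\theta=1$, with $\xi_n=1$ exactly when
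$\ell$ divides $n$. Ford's model \cite{F} with parameter $\varphi\in[1/2,1)$ has
$\theta=(1-\varphi)/\varphi$ and $\xi_n=1$ for all $n$.

\subsubsection*{Construction of the limiting real trees}
Cut $[0,\infty)$ at the points $C_1<C_2<\cdots$ of a Poisson process of intensity
$\rho(t)\,dt$. Start from $[0,C_1]$, rooted at $0$, and glue the left end of each later
piece to a uniform point of the tree formed by the earlier pieces. Let $\cT^\rho$ be the
completion of the union. For $\rho(t)=(\ell+1)t^\ell$, with $\ell>0$ real, we write
simply $\cT$.

By \cite[Theorems 1 and 4]{CH17}, almost surely $\cT$ is compact with Hausdorff
dimension $1+1/\ell$, and the normalized length measure on its first $k$ pieces
converges weakly to a probability measure $\mu$. By \cite[Theorem~1.1]{RW}, in the
periodic model the tree $cn^{-\alpha}\cdot\rT(n)$, with the uniform measure on its
vertices, converges to $(\cT,\mu)$ in the GHP topology. The proof there matches the
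roots, so this holds for rooted spaces. We use that theorem only to identify a limit.

\subsubsection*{Construction of the time set}
Let $\ell\ge2$ be an integer. An \emph{excursion interval} is a connected component of
$\{t:\be(t)>h\}$ for some $h\ge0$. Let $K_0=[0,1]$, and let $V_0$ be uniform on $[0,1]$
and independent of $\be$. For $n\ge1$, given everything so far, sample $V_n$ from
normalized Lebesgue measure on $K_{n-1}$. We call $V_0,V_\ell,V_{2\ell},\dots$ the
\emph{kept} points.
\begin{itemize}
\item If $\ell$ divides $n$, put $K_n=K_{n-1}$.
\item Otherwise, let $J_n$ be the largest excursion interval that contains $V_n$ and no
earlier kept point, and put $K_n=K_{n-1}\setminus J_n$.
\end{itemize}
The intervals $J_n$ turn out to be disjoint, so they are the gaps of the closed set
$K=\bigcap_nK_n$. As one does for the zero set of Brownian motion, we define a local
time on $K$ by counting gaps:
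\begin{equation}\label{eq:local}
\Lambda(t)=\lim_{\eps\downarrow0}\ \frac{\eps^{\gamma}}{\kappa}\,
\#\{n:\ J_n\subset[0,t],\ |J_n|>\eps\},
\end{equation}
where
\[
\gamma=\frac1{2\alpha},\qquad
\kappa=\frac{\ell-1}{\ell}\cdot\frac{\Gamma(\gamma+\frac12)}{\sqrt\pi}\cdot(2c)^{1/\alpha}.
\]
For a nondecreasing function $F$ on $[0,1]$ we write $F^{-1}(r)=\inf\{t:F(t)>r\}$, with
$\inf\emptyset=1$. Our first theorem is the analogue of Item (3).

\begin{theorem}\label{thm:main}
Let $\ell\ge2$ be an integer. Almost surely, the limit \eqref{eq:local} exists for all
$t\in[0,1]$ and is continuous in $t$, and $\zeta=\Lambda(1)$ is positive and finite. Put
\[
H(s)=\zeta^{-\alpha}\,\be\bigl(\Lambda^{-1}(\zeta s)\bigr),\qquad 0\le s\le1.
\]
\begin{enumerate}
\item[(a)] $H$ is almost surely continuous, and the rooted measured tree that it codes
has the law of $(\cT,\mu)$.
\item[(b)] $\zeta$ is independent of $H$, and $\zeta^{-\ell}$ is positive stable:
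$\E\exp(-\lambda\zeta^{-\ell})=\exp(-\lambda^{2/(\ell+1)})$ for $\lambda\ge0$.
\item[(c)] The periodic model can be constructed jointly with $H$ so that
$cn^{-\alpha}H_n\to H$ uniformly, almost surely.
\end{enumerate}
\end{theorem}

Periodicity plays no part in the embedding itself. The second theorem makes no
assumption at all on the rule.

\begin{theorem}\label{thm:general}
For every $\theta\in(0,1]$ and every rule, $(\rT(n))$ can be constructed jointly with
$\be$, a random variable $Z\in(0,\infty)$, and a closed subtree $\cS\subset\cB$
containing the root, so that
\[
b_n^{-1}\cdot\rT(n)\to Z^{-1}\cdot\cS\qquad\text{almost surely in the GH topology.}
\]
Suppose that the rule is a schedule. Then there is a random continuous distribution
function $F$ on $[0,1]$ such that $H_n/b_n\to Z^{-1}\,\be\circ F^{-1}$ uniformly, almost
surely. In particular the trees, with the uniform measure on vertices, converge in the
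GHP topology. Moreover $Z$ is independent of $(\rT(n))$, and
\begin{equation}\label{eq:mom}
\E Z^s=\frac{\Gamma(1+s/2)}{\Gamma(1+s)}\prod_{j\ge0}\frac{(1+1/w_j)^s}{1+s/w_j},
\qquad s\ge0.
\end{equation}
\end{theorem}

For instance, one may add a leaf only when the chosen edge lies above half the current
height of the tree. In Ford's model $b_n$ is asymptotic to a constant times
$n^\varphi$, and the limit is Ford's continuum tree \cite{HMPW}. So for
$\varphi\ge1/2$, an independent random multiple of that tree is a subtree of $\cB$, and
its contour process is a time change of $\be$.

The third theorem treats intensities for which there is no such discrete model, and
locates the boundary of the phenomenon.

\begin{theorem}\label{thm:cm}
Let $\rho:(0,\infty)\to(0,\infty)$ be such that $t/\rho(t)$ is completely monotone, and
let $\Psi(x)=\int_0^x\rho$. On a suitable probability space there are a random variable
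$\Theta>0$, satisfying
\[
\E e^{-\Theta\Psi(x)}=e^{-x^2},\qquad x\ge0,
\]
and a closed subtree of $\cB$ that, given $\Theta$, has the law of $\cT^{\Theta\rho}$.
For real $\ell>0$, some positive random multiple of $\cT$ can be realized as a subtree
of $\cB$ if and only if $\ell\ge1$.
\end{theorem}

We turn to Item (4). Given $(\cT,\mu)$, sample $k$ independent points from $\mu$. For
non-empty $B\subset[k]=\{1,\dots,k\}$, let $L_B$ be the length of the set of points that
are ancestors of exactly those samples indexed by $B$. The vector $(L_B)$ specifies both
the shape and the edge lengths of the spanned tree.

We describe this vector by a finite Markov chain. A state is a pair $(\pi,B)$, where
$\pi$ is a partition of $[k]$, and $B$ is either a block of $\pi$, called
\emph{active}, or $\emptyset$. The time parameter is a level $x$ that decreases at unit
speed. At level $x$:
\begin{itemize}
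\item at rate $(\ell+1)x^\ell$, the state becomes $(\pi,\emptyset)$;
\item for each block $B'\ne B$ of $\pi$, at rate $1/x$, the sets $B$ and $B'$ merge and
$B\cup B'$ becomes the active block.
\end{itemize}
Let $\mathsf A(x)$ be the rate matrix. Let $*$ be the state in which all blocks are
singletons and none is active.

\begin{theorem}\label{thm:fdd}
Let $\ell>0$ be real. Run the chain from state $*$ at level $X$ down to level $0$, and
let $L^X_B$ be the time for which $B$ is active. Then $(L_B^X)$ converges in
distribution to $(L_B)$ as $X\to\infty$. Consequently, for $\lambda_B\ge0$,
\[
\E\exp\Bigl(-\sum_B\lambda_BL_B\Bigr)=\lim_{x\to\infty}\phi_*(x).
\]
Here $\phi$ is the unique solution of $\phi'=(\mathsf A(x)-\mathsf D)\phi$ with
$\phi(0+)=\mathbf 1$, and $\mathsf D$ is the diagonal matrix with entry $\lambda_B$ at
$(\pi,B)$, where $\lambda_\emptyset=0$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has three steps. We first find the inhomogeneous
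trees inside R\'emy's chain. Tightness is then inherited from the compactness of $\cB$,
and no height estimates are needed. We next control the time parameter by an urn on the
sides of the edges. Finally we identify that parameter with the local time on $K$.
Section~\ref{sec:outline} states these steps as propositions. After some background in
Section~\ref{sec:gh}, they are proved in Sections~\ref{sec:coupling},
\ref{sec:contour} and \ref{sec:local}. Sections~\ref{sec:cm} and \ref{sec:fdd} prove
Theorems~\ref{thm:cm} and \ref{thm:fdd}.

The idea of locating one growth chain inside another, at the price of an independent
scale factor, is due to Curien and Haas \cite{CH13}, who used it to nest the stable
trees. Haas and Stephenson \cite{HS} used it for $k$-ary growing trees. In those
families every member is a self-similar fragmentation tree and the Brownian tree is the
smallest, whereas here it is the host. S\'enizergues \cite{S} proved almost sure GHP
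convergence for Ford's model and for generalized R\'emy algorithms, which include the
periodic model. There the graphs to be added are specified in advance and satisfy
growth conditions. To our knowledge, the Brownian representation, the limit for
history-dependent rules, and the convergence of the contour functions of the periodic
model are new. Theorem~\ref{thm:fdd} builds on the method of \cite[Section~1]{CH17} for
following a uniform point, which is used there for one and two points.

Some questions remain. For history-dependent rules we make no claim about the measures.
For non-integer $\ell\ge1$ we obtain the isometric embedding but not the local time, and
for $\ell<1$ we have no description of the contour process. Also,
Theorem~\ref{thm:fdd} gives a linear differential system, not a density in closed form.

\subsection{Proof outline of Theorems~\ref{thm:main} and \ref{thm:general}}
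\label{sec:outline}

Let $U_1,U_2,\dots$ be uniform on $[0,1]$, independent of each other and of $\be$. Let
$\cB_N$ be the subtree of $\cB$ spanned by the root and the points coded by
$U_1,\dots,U_N$. Let $\rB(N)$ be its shape, a plane binary tree with $N$ labelled
leaves.

\begin{prop}\label{prop:coupling}
Fix $\theta$ and a rule. There are random integers $1=N_0<N_1<\cdots$ and subtrees
$\rT(n)\subset\rB(N_n)$ such that $(\rT(n))$ is the growth process defined above.
Almost surely
\[
Z=\lim_{n\to\infty}\frac{b_n}{2\sqrt{N_n}}
\]
exists in $(0,\infty)$, and $(2\sqrt{N_n})^{-1}\cdot\rT(n)$ converges in the GH topology
to a closed subtree $\cS$ of $\cB$ containing the root. For a schedule, the sequences
$(N_n)$ and $(\rT(n))$ are independent, and \eqref{eq:mom} holds.
\end{prop}

\begin{prop}\label{prop:contour}
For a schedule, in this coupling, there is almost surely a continuous distribution
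function $F$ on $[0,1]$ such that $H_n/(2\sqrt{N_n})\to\be\circ F^{-1}$ uniformly.
\end{prop}

In the periodic model, the weights $w_j$ run through the positive integers that are not
divisible by $\ell+1$. Hence $b_{k\ell}=(k(\ell+1)+1)/\prod_{i\le k}(1+\delta/i)$, and
Stirling's formula gives
\begin{equation}\label{eq:bn}
b_n\sim\Gamma(1+\delta)\,n^\alpha/c.
\end{equation}
For this model we put
\begin{equation}\label{eq:W}
W=\frac{Z}{\Gamma(1+\delta)}=\lim_{n\to\infty}\frac{n^\alpha}{2c\sqrt{N_n}}.
\end{equation}

\begin{prop}\label{prop:local}
In the periodic model with $\ell\ge2$, the points $V_n=U_{N_n}$ are distributed, jointly
with $\be$, as in the construction of $K$. Almost surely the limit \eqref{eq:local}
exists for all $t$ and equals $W^{1/\alpha}F(t)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Combine Propositions~\ref{prop:coupling} and \ref{prop:contour}. GHP convergence follows
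from uniform convergence of the contour functions, as explained in
Section~\ref{sec:gh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:local}, $\Lambda$ is continuous, $\zeta=W^{1/\alpha}$, and
$H=W^{-1}\be\circ F^{-1}$. Proposition~\ref{prop:contour} and \eqref{eq:W} give (c), and
hence the continuity of $H$. So $H$ codes the GHP limit of $cn^{-\alpha}\cdot\rT(n)$,
which has the law of $(\cT,\mu)$ by \cite[Theorem~1.1]{RW}. This proves (a).

Since $H$ is a function of $(\rT(n))$ and $\zeta$ is a function of $(N_n)$, they are
independent. Weierstrass's product for the gamma function gives
\[
\prod_{i\ge1}\frac{(1+z/i)^s}{1+sz/i}=\frac{\Gamma(1+sz)}{\Gamma(1+z)^s}.
\]
The product in \eqref{eq:mom} is the quotient of the cases $z=1$ and $z=\delta$.
Therefore
\[
\E W^s=\frac{\Gamma(1+s/2)}{\Gamma(1+s\delta)},\qquad s\ge0.
\]
If $S$ has Laplace transform $\exp(-\lambda^{2\delta})$, then
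$\E S^{-r}=\Gamma(1+r/(2\delta))/\Gamma(1+r)$. Thus $W$ has the law of $S^{-\delta}$, and
$\zeta^{-\ell}=W^{-1/\delta}$ has the law of $S$.
\end{proof}

\section{Gromov--Hausdorff--Prokhorov topology and contour functions}\label{sec:gh}

A correspondence between two rooted compact metric spaces is a subset $R$ of their
product that projects onto both factors and contains the pair of roots. Its distortion
$\operatorname{dis}R$ is the supremum of $|d(x,y)-d'(x',y')|$ over $(x,x'),(y,y')\in R$.
The GH distance is $\inf_R\frac12\operatorname{dis}R$. If the spaces carry probability
measures, the GHP topology is induced by
\[
\inf_{R,\nu}\max\{\tfrac12\operatorname{dis}R,\ \nu(R^c)\},
\]
where $\nu$ ranges over the couplings of the two measures.

Let $f:[0,1]\to[0,\infty)$ be continuous with $f(0)=f(1)=0$. For $s\le t$ put
$d_f(s,t)=f(s)+f(t)-2\min_{[s,t]}f$. The tree coded by $f$ is the quotient of $[0,1]$ by
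the relation $d_f=0$. It is rooted at the class of $0$ and carries the image of Lebesgue
measure. Matching the points coded by equal times shows that the trees coded by $f$ and
$g$ are within GHP distance $2\|f-g\|_\infty$.

The function $H_n/b_n$ codes $\rT(n)$ with edges of length $1/b_n$ and normalized length
measure. Move the mass of each edge to its upper endpoint. This shows that the coded
tree is within GHP distance $O(1/b_n+1/n)$ of the vertex set of $b_n^{-1}\cdot\rT(n)$
with the uniform measure. Since $b_n\to\infty$, uniform convergence of $H_n/b_n$ implies
GHP convergence.

Write $p:[0,1]\to\cB$ for the quotient map associated with $\be$. We use the following
results of Aldous \cite{A1,A3}; see also \cite{LG} and \cite[Chapter~7]{P}. They are
usually stated for $\sqrt2\cdot\cB$.

\begin{fact}\label{fact:aldous}
\begin{enumerate}
\item[(i)] $\rB(N)$ is uniform among the plane binary trees with $N$ labelled leaves and
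a root of degree one. Given $\rB(N)$, the $2N-1$ edge lengths of $\cB_N$ are distributed
as $\Gamma_N^{1/2}$ times an independent $\mathrm{Dirichlet}(1,\dots,1)$ vector, where
$\Gamma_N$ is a $\mathrm{Gamma}(N)$ variable.
\item[(ii)] $\cB$ has the law of $\cT^\rho$ for $\rho(t)=2t$, and has Hausdorff
dimension $2$.
\end{enumerate}
\end{fact}

The labelled tree $\rB(N)$ determines $\rB(1),\dots,\rB(N-1)$. So by (i), given these
trees, leaf $N+1$ is attached on a uniformly chosen side of $\rB(N)$. In other words,
$(\rB(N))$ is R\'emy's chain.

The next lemma appears in the proof of \cite[Theorem~5]{CH13}. We include the short
argument. Here $\dgr$ is the graph distance.

\begin{lem}\label{lem:metric}
Almost surely,
\[
\max_{u,v\in\rB(N)}\Bigl|\frac{\dgr(u,v)}{2\sqrt N}-d(u,v)\Bigr|\to0.
\]
In particular, the largest edge length of $\cB_N$ tends to $0$.
\end{lem}

\begin{proof}
Given $\rB(N)$, represent the length of an edge $f$ as $\Gamma_N^{1/2}E_f/S_N$, where the
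$E_f$ are independent standard exponentials with sum $S_N$. Fix $\eps\in(0,1/6)$. For a
path of $m$ edges, Chernoff's bound gives
\[
\P\Bigl(\Bigl|\sum_{f\in\text{path}}E_f-m\Bigr|>\eps(m+\sqrt N)\Bigr)
\le2e^{-c_\eps\sqrt N},
\]
and there are at most $4N^2$ paths. The probabilities that
$|2\sqrt N\,\Gamma_N^{1/2}/S_N-1|>\eps$ are also summable. Put
$\hat d=\dgr/(2\sqrt N)$. By the Borel--Cantelli lemma, for all large $N$ we have
$|d-\hat d|\le3\eps(\hat d+1)$ for every pair of vertices. Since $d\le2\max\be$, this
also bounds $\hat d$. Now let $\eps\to0$.
\end{proof}

\section{Coupling between combinatorial trees and the Brownian tree}\label{sec:coupling}

We prove Proposition~\ref{prop:coupling}. Almost surely, the root of $\rB(N)$ is coded by
the times $0$ and $1$, each leaf by one time, and each branch point by three times.
These times cut $[0,1)$ into $4N-2$ intervals, which we take to be closed on the left.
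From left to right, the intervals correspond to the sides of $\rB(N)$ in contour order.
The interval of a side codes the edge, together with the subtrees of $\cB$ that hang off
it on that side. Leaf $N+1$ is attached on the side whose interval contains $U_{N+1}$.

\subsection{The retained tree}

At each stage $N$ we \emph{retain} a subtree of $\rB(N)$ containing the root. At stage
$1$ it is the single edge $\rB(1)$. Suppose that leaf $N+1$ is attached to the edge $f$.
This replaces $f$ by a lower edge $f^-$, an upper edge $f^+$, and a new edge $f^*$
leading to the leaf.
\begin{enumerate}
\item[(i)] If $f$ is not retained, none of the three new edges is retained.
\item[(ii)] If $f$ is retained and ends in a leaf of the retained tree, toss an
independent coin. With probability $1-\theta$, retain only $f^-$, and identify its sides
with those of $f$.
\item[(iii)] In every other case we say that a \emph{step} occurs, at the side where the
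leaf was attached. Retain $f^-$ and $f^+$. If this is the $n$th step, compute $\xi_n$
from the rule, and retain $f^*$ if and only if $\xi_n=1$.
\end{enumerate}
Moves (i) and (ii) leave the shape of the retained tree unchanged. Let $N_n$ be the
stage reached just after the $n$th step, and let $\rT(n)$ be the retained tree at that
stage. Each edge of $\rT(n)$ is a single edge of $\rB(N_n)$, so the two trees have the
same graph distance on $\rT(n)$.

At stage $i$, a step occurs at a given retained side $a$ with probability $w(a)/(2i-1)$,
where $w(a)$ is the weight of $a$. Condition on the shapes and the coins up to stage
$N_n$. The probability that the next step occurs at $a$ and that $N_{n+1}=N'$ is then
\begin{equation}\label{eq:factor}
\frac{w(a)}{w_n}\ \cdot\ \frac{w_n}{2N'-3}\prod_{i=N_n}^{N'-2}
\Bigl(1-\frac{w_n}{2i-1}\Bigr).
\end{equation}
The second factor sums to one over $N'>N_n$, because $\sum_i1/(2i-1)=\infty$. So there
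are infinitely many steps, and $(\rT(n))$ is the required growth process. For a schedule
the $w_n$ are deterministic. The product form of \eqref{eq:factor} then shows that
$(N_n)$ is independent of the sequence of chosen sides, and hence of $(\rT(n))$.

\subsection{The scale factor}\label{sec:scale}

We use the continuous-time embedding of Athreya and Karlin \cite{AK}. Let the chain
$(\rB(N))$ wait at stage $N$ for an exponential time of rate $2N-1$, independently of
everything else. Then each edge is split at rate one, on a uniform side, and the edges
form a Markov branching process.

Let $N(t)$ be the stage at time $t$. The process $N(t)-\frac12$ starts from $\frac12$ and
jumps by one at a rate equal to twice its value. By the classical limit theorem for
linear birth processes,
\begin{equation}\label{eq:sigma}
e^{-2t}N(t)\to\sigma\quad\text{almost surely, where }\sigma\sim\mathrm{Gamma}(1/2).
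\end{equation}
The variable $\sigma$ is a function of the waiting times, so it is independent of
$(N_n)$.

Let $t_n$ be the time of the $n$th step, with $t_0=0$. Between steps $n$ and $n+1$, steps
occur at rate $w_n$. Thus $t_{n+1}-t_n=E_n/w_n$, where $E_n$ is a standard exponential
independent of the past up to $t_n$. Put $Y_n=b_ne^{-t_n}$. Then
\[
\log Y_n=\sum_{j<n}\Bigl(\log\Bigl(1+\frac1{w_j}\Bigr)-\frac1{w_j}\Bigr)
+\sum_{j<n}\frac{1-E_j}{w_j}.
\]
We have $\sum_jw_j^{-2}\le\theta^{-2}+\sum_{j\ge1}j^{-2}$. So the first sum converges,
and the second is a martingale bounded in $L^2$. Hence $Y_n\to Y\in(0,\infty)$ almost
surely. By \eqref{eq:sigma},
\[
\frac{b_n}{2\sqrt{N_n}}\to\frac{Y}{2\sqrt\sigma}=:Z.
\]

For a schedule,
\[
\E Y_n^s=\prod_{j<n}\frac{(1+1/w_j)^s}{1+s/w_j}.
\]
This converges for every $s\ge0$, so by uniform integrability its limit is $\E Y^s$. Now
$Y=2\sqrt\sigma\,Z$, and $Z$ is a function of $(N_n)$, so it is independent of $\sigma$.
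The duplication formula gives $\E(2\sqrt\sigma)^s=\Gamma(1+s)/\Gamma(1+s/2)$, and
\eqref{eq:mom} follows.

\subsection{The limit}

Let $\cS_n\subset\cB$ be the union of the segments corresponding to the edges of
$\rT(n)$. Let $\cS_n^\circ\subset\cS_n$ be spanned by the root and the vertices inserted
at the first $n$ steps. The trees $\cS_n^\circ$ increase with $n$, and $\cB$ is compact.
So they converge in the Hausdorff distance $d_{\mathrm H}$ to the closure $\cS$ of their
union.

Every edge of $\cS_n$ has its lower endpoint in $\cS_n^\circ$, and the edge lengths tend
to zero uniformly by Lemma~\ref{lem:metric}. Therefore
\begin{equation}\label{eq:haus}
d_{\mathrm H}(\cS_n,\cS)\to0,
\end{equation}
and the same holds for the vertex set of $\rT(n)$. By Lemma~\ref{lem:metric} again, $d$
and $\dgr/(2\sqrt{N_n})$ are uniformly close on that vertex set. This completes the
proof of Proposition~\ref{prop:coupling}. \qed

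\section{Almost sure convergence of the contour functions}\label{sec:contour}

In this section the rule is a schedule, and we prove Proposition~\ref{prop:contour}.

\subsection{An urn on the sides}

Let $\Sigma_n$ be the set of sides of $\rT(n)$, and let $\cF_n$ be generated by the sides
chosen at the first $n$ steps. When a step occurs at a side, the \emph{children} of that
side are its two halves and, if a leaf is added, both sides of the new edge. The
children of the opposite side are its two halves. All other sides persist.

For $a\in\Sigma_m$ and $n\ge m\ge1$, let $\Sigma_n(a)\subset\Sigma_n$ be the set of
descendants of $a$. These sets are consecutive blocks in the contour order of $\rT(n)$,
and they occur in the same order as the sides of $\rT(m)$. Let $X_n(a)$ be the total
weight of $\Sigma_n(a)$, and put $q_n(a)=X_n(a)/w_n$. The following lemma is an
adaptation of Pemantle's results on time-dependent P\'olya urns \cite{Pem}.

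\begin{lem}\label{lem:urn}
Almost surely, for every $m\ge1$ and $a\in\Sigma_m$, the sequences $q_n(a)$ and
$|\Sigma_n(a)|/|\Sigma_n|$ converge to the same limit $q(a)>0$. Moreover
$\max_{a\in\Sigma_m}q(a)\to0$ as $m\to\infty$.
\end{lem}

\begin{proof}
Condition on $\cF_m$, fix $a$, and drop it from the notation. At step $n+1$, the weight
$X_n$ gains $\frac12+\theta\xi_{n+1}$ if the chosen side lies in $\Sigma_n(a)$. It gains a
further $\frac12$ if the opposite side lies in $\Sigma_n(a)$. Opposite sides have equal
weights, so each of these two events has conditional probability $q_n$. Put
$\Delta=w_{n+1}-w_n=1+\theta\xi_{n+1}\le2$. Then
\[
0\le X_{n+1}-X_n\le\Delta,\qquad \E[X_{n+1}-X_n\mid\cF_n]=q_n\Delta.
\]
It follows that $(q_n)$ is a bounded martingale, and that its next increment has
conditional variance at most $4q_n/w_{n+1}^2$. Let $q$ be its limit. Summing the
variances and using $w_j>j$, we obtain
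\begin{equation}\label{eq:var}
\operatorname{Var}(q\mid\cF_n)\le4q_n/n.
\end{equation}

At step $n+1$, the weight increases by at least $\frac12$ with conditional probability at
least $X_m/(2n+1)$. So $X_n\to\infty$ by the conditional Borel--Cantelli lemma. By
Chebyshev's inequality and \eqref{eq:var},
\[
\P(q=0\mid\cF_n)\le\frac4{nq_n}\le\frac{12}{X_n}\to0.
\]
Hence $q>0$ almost surely.

The increment $|\Sigma_{n+1}(a)|-|\Sigma_n(a)|$ is bounded, and its conditional mean is
\[
q_n(2+2\xi_{n+1})=q_n(|\Sigma_{n+1}|-|\Sigma_n|).
\]
The strong law for bounded martingale differences gives $|\Sigma_n(a)|/|\Sigma_n|\to q$.

Finally, the numbers $q_m(a)$ sum to one and are at most $1/m$. So \eqref{eq:var} gives
$\E\sum_{a\in\Sigma_m}q(a)^2\le5/m$. The quantity $\max_{a\in\Sigma_m}q(a)$ is
nonincreasing in $m$, and therefore tends to zero almost surely.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contour}}

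For $a\in\Sigma_m$, let $I(a)$ be the interval of $a$ as a side of $\rB(N_m)$. Every
descendant of $a$ has its interval inside $I(a)$. Let $F_n$ be the empirical distribution
function of the left endpoints of the intervals of the sides in $\Sigma_n$. Put
\[
G_m(t)=\sum_{a\in\Sigma_m:\ I(a)\subset[0,t]}q(a),\qquad
\bar q_m=\max_{a\in\Sigma_m}q(a).
\]
At most one of the intervals $I(a)$, $a\in\Sigma_m$, contains $t$. So
Lemma~\ref{lem:urn} gives
\[
G_m(t)\le\liminf_nF_n(t)\le\limsup_nF_n(t)\le G_m(t)+\bar q_m.
\]
Thus $F_n$ converges pointwise to a function $F$, and $G_m\to F$ uniformly. The jumps of
$G_m$ are at most $\bar q_m$. So $F$ is a continuous distribution function on $[0,1]$.

Let $\tau_n(s)$ be the left endpoint of the interval of the side that the walk around
$\rT(n)$ is traversing at time $s$. Then $\tau_n=F_n^{-1}$ on $[0,1)$. The point
$p(\tau_n(s))$ is an endpoint of the edge being traversed, so Lemma~\ref{lem:metric}
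gives
\begin{equation}\label{eq:close}
\bigl\|H_n/(2\sqrt{N_n})-\be\circ\tau_n\bigr\|_\infty\to0.
\end{equation}

We show that $(\be\circ\tau_n)$ is uniformly Cauchy. Let $\eps_m$ be the largest edge
length of $\cB_{N_m}$ plus $\sup_{n\ge m}d_{\mathrm H}(\cS_n,\cS_m)$. By
Lemma~\ref{lem:metric} and \eqref{eq:haus}, $\eps_m\to0$. Suppose that the side traversed
at time $s$ in $\rT(n)$ descends from $a\in\Sigma_m$. Then $\tau_n(s)\in I(a)$, so the
point of $\cS_m$ nearest to $p(\tau_n(s))$ lies on the edge of $a$. Since
$p(\tau_n(s))\in\cS_n$, it is within distance $\eps_m$ of every point of that edge.

Now fix $m$. By Lemma~\ref{lem:urn}, the times at which the walk around $\rT(n)$ passes
from one block $\Sigma_n(a)$ to the next converge to distinct limits. Hence, for all
large $n$ and $n'$ and for every $s$, the sides traversed at time $s$ in $\rT(n)$ and in
$\rT(n')$ descend from equal or consecutive sides of $\rT(m)$. The edges of consecutive
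sides have a common point. Therefore
\[
\|\be\circ\tau_n-\be\circ\tau_{n'}\|_\infty\le2\eps_m
\qquad\text{for all large }n,n'.
\]

By \eqref{eq:close}, $H_n/(2\sqrt{N_n})$ converges uniformly to a function $h$, which is
then continuous. Since $F_n\to F$, we have $\tau_n(s)\to F^{-1}(s)$ for all but countably
many $s$. At those times $h(s)=\be(F^{-1}(s))$. Both sides are right-continuous on
$[0,1)$ and vanish at $s=1$, so they agree everywhere. \qed

\section{Local time on the set of surviving times}\label{sec:local}

We prove Proposition~\ref{prop:local}. In the periodic model $\theta=1$, so move (ii)
never occurs. The tree $\cS_n$ is spanned by the root and the points $p(V_i)$ with
$i\le n$ and $\ell\mid i$, where $V_i=U_{N_i}$.

\subsection{The erased intervals}

We check by induction that, up to finitely many points, $K_n$ is the union of the
intervals of the sides of $\rT(n)$. This is clear for $n=0$. If it holds for $n-1$, then
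$V_n$ is the first of the points $U_j$, $j>N_{n-1}$, to fall in $K_{n-1}$. So given $\be$
and the past, $V_n$ is uniform on $K_{n-1}$.

If $\ell\mid n$, all the new edges are retained and the union does not change. Otherwise
we lose the two sides of $f^*$. Together they code the subtree of $\cB$ that branches off
$\cS_{n-1}$ and contains $p(V_n)$. This is the largest excursion interval that contains
$V_n$ and no earlier kept point, namely $J_n$. The induction is complete. It also shows
that the $J_n$ are disjoint, and that for $n>m$ the interval $J_n$ lies in $I(a)$, where
$a\in\Sigma_m$ is the ancestor of the side chosen at step $n$.

Return to the continuous time of Section~\ref{sec:scale}. Let $\cH$ be generated by the
times $t_n$ and the sides at which the steps occur. The retained process never looks at
the descendants of a discarded edge. So by the branching property, given $\cH$, the
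edges $f^*$ discarded at the steps $n$ with $\ell\nmid n$ start independent copies of
the whole branching process.

Let $N^{(n)}(t)$ be the number of leaves in the $n$th copy at time $t_n+t$. By
\eqref{eq:sigma}, $e^{-2t}N^{(n)}(t)\to\sigma_n$, where the $\sigma_n$ are
$\mathrm{Gamma}(1/2)$ variables, independent of each other and of $\cH$. The leaves of
this copy correspond to the points $U_j$ that lie in $J_n$. So the Glivenko--Cantelli
theorem gives
\begin{equation}\label{eq:gap}
|J_n|=\lim_{t\to\infty}\frac{N^{(n)}(t)}{N(t_n+t)}=\frac{\sigma_n}{\sigma g_n},
\qquad\text{where } g_n=e^{2t_n}.
\end{equation}
Since $g_n=b_n^2/Y_n^2$, it follows from \eqref{eq:bn} that $g_n\sim g\,n^{1/\gamma}$ for
an $\cH$-measurable $g\in(0,\infty)$. By \eqref{eq:sigma} and \eqref{eq:W},
\begin{equation}\label{eq:g}
\sigma g=\lim_{n\to\infty}N_n/n^{2\alpha}=(2cW)^{-2}.
\end{equation}

\subsection{Counting the gaps}

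Fix $m$ and $a\in\Sigma_m$. For $n>m$, let $\chi_n$ indicate that $\ell\nmid n$ and that
the side chosen at step $n$ descends from $a$. Its conditional mean given $\cF_{n-1}$ is
$q_{n-1}(a)$ if $\ell\nmid n$, and zero otherwise. By the strong law for bounded
martingale differences, the set $\{n:\chi_n=1\}$ has asymptotic density
\[
\beta=(1-1/\ell)\,q(a)>0.
\]
So the function $M(r)=\#\{n>m:\chi_n=1,\ g_n<r\}$ is asymptotic to $\beta(r/g)^\gamma$ as
$r\to\infty$. It is also bounded, for all $r>0$, by an $\cH$-measurable constant times
$r^\gamma$.

Put $\mathcal N(x)=\#\{n>m:\chi_n=1,\ \sigma_n>xg_n\}$. Given $\cH$, this is a sum of
independent indicators. By dominated convergence, as $x\downarrow0$,
\[
\E[\mathcal N(x)\mid\cH]=\int_0^\infty M(y/x)\,\frac{y^{-1/2}e^{-y}}{\sqrt\pi}\,dy
\ \sim\ \beta\,\frac{\Gamma(\gamma+\frac12)}{\sqrt\pi}\,(xg)^{-\gamma}.
\]
The conditional variance is at most the conditional mean. Chebyshev's inequality and the
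Borel--Cantelli lemma show that $\mathcal N(x)$ is almost surely asymptotic to its
conditional mean along $x=r^{-i}$, for every rational $r>1$. Since $\mathcal N$ is
monotone, letting $r\downarrow1$ gives the same as $x\downarrow0$.

By \eqref{eq:gap}, the number of gaps $J_n\subset I(a)$ with $n>m$ and $|J_n|>\eps$ is
$\mathcal N(\eps\sigma)$. Using \eqref{eq:g} and $2\gamma=1/\alpha$, we obtain
\[
\eps^\gamma\mathcal N(\eps\sigma)\to
\beta\,\frac{\Gamma(\gamma+\frac12)}{\sqrt\pi}\,(2cW)^{1/\alpha}
=\kappa\,W^{1/\alpha}q(a).
\]
Almost surely this holds for all $m$ and $a$ at once. The gaps with $n\le m$ do not affect
the limit. So for every $t$, the lower and upper limits in \eqref{eq:local} lie between
$W^{1/\alpha}G_m(t)$ and $W^{1/\alpha}(G_m(t)+\bar q_m)$. Letting $m\to\infty$ completes
the proof. \qed

\section{Line-breaking with general intensities}\label{sec:cm}

We prove Theorem~\ref{thm:cm}. Since $\rho(t)/t$ is nondecreasing, $\Psi$ is an
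increasing bijection of $[0,\infty)$. By Bernstein's theorem there is a measure $\eta$ on
$[0,\infty)$ with
\[
\int e^{-2xu}\,\eta(du)=\frac{2x}{\rho(x)},\qquad x>0.
\]
Let $\eta_x$ be the probability measure $\frac{\rho(x)}{2x}e^{-2xu}\eta(du)$.

By Fact~\ref{fact:aldous}(ii), we may build $\cB$ from a Poisson process $\Pi$ of
intensity $2\,dt\,dz$ on $\{0<z<t\}$. Each point $(t,z)$ cuts the half-line at $t$, and
the piece starting at $t$ is glued at $z$.

\subsection{Selecting a subtree}

We scan the half-line from left to right and collect a subset $A$. When the scan is at
position $t$, let $x$ be the length collected so far, and let $y=t-x$. We also keep an
auxiliary variable $D$, initially $0$. We begin by collecting. Collection is
\emph{interrupted} by the first of the following events:
\begin{enumerate}
\item[(a)] a point of $\Pi$ with $z\in A$, which occurs at rate $2x$;
\item[(b)] a point of $\Pi$ with $z\notin A$, which occurs at rate $2y$;
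\item[(c)] the ring of an auxiliary clock of rate $2D$.
\end{enumerate}
In case (a) we resume at once. In cases (b) and (c) we resume at the next point of $\Pi$
with $z\in A$. This increases $y$ by an exponential variable of rate $2x$. In all three
cases we add to $D$ an independent sample from $\eta_x$.

Between two interruptions we collect an initial segment of one piece of the half-line.
After each interruption, the new piece is glued at a point of the current set $A$. That
point is uniform on $A$, and its relative position has no effect on the evolution of
$(x,y,D)$. Let $X_1<X_2<\cdots$ be the values of $x$ at the interruptions. It follows
that $A$ forms a subtree of $\cB$ which, given $(X_k)$, is built by uniform gluing from
the cut points $(X_k)$. It remains to find the law of these points.

\subsection{The law of the cut points}

View $Q=y+D$ as a function of $x$. It starts at $0$ and is constant between
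interruptions. At rate $2x$ there is an interruption at which $Q$ jumps by a variable of
law $\eta_x$. At rate $2Q$ there is an interruption at which it jumps by the sum of such
a variable and an independent exponential of rate $2x$.

Define measures on $[0,\infty)$ by letting $h_0$ be the unit mass at $0$ and
\[
h_{k+1}=\eta*h_k+\eta*\mathrm{Leb}*(2u\,h_k),
\]
where $2u\,h_k$ denotes the measure $2u\,h_k(du)$.

\begin{lem}\label{lem:cuts}
For $k\ge0$ and $0<x_1<\dots<x_k<x$,
\begin{multline*}
\P\bigl(X_1\in dx_1,\dots,X_k\in dx_k,\ X_{k+1}>x,\ Q(x)\in du\bigr)\\
=e^{-x^2-2xu}\,h_k(du)\prod_{i=1}^k\rho(x_i)\,dx_i.
\end{multline*}
\end{lem}

\begin{proof}
If $Q=u$, the probability of no interruption between $x'$ and $x$ is
\[
\exp\bigl(-(x^2-x'^2)-2u(x-x')\bigr).
\]
This proves the case $k=0$, and shows that the formula is preserved between
interruptions. At an interruption at $x$, the two jump mechanisms, weighted by their
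rates, are
\begin{align*}
2x\,\eta_x(dv)&=\rho(x)\,e^{-2xv}\,\eta(dv),\\
2u\,(\eta_x*\mathrm{Exp}(2x))(dv)&=2u\,\rho(x)\,e^{-2xv}\,(\eta*\mathrm{Leb})(dv).
\end{align*}
Since $e^{-2xu}e^{-2xv}=e^{-2x(u+v)}$, they send $e^{-x^2-2xu}h_k(du)$ to
$\rho(x)e^{-x^2-2xu}h_{k+1}(du)$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
Put $\hat h_k(x)=\int e^{-2xu}h_k(du)$ and $\Phi_k(x)=e^{-x^2}\hat h_k(x)$. The recursion
for $h_k$ gives
\[
\hat h_{k+1}=\frac{2x}{\rho(x)}\Bigl(\hat h_k-\frac{\hat h_k'}{2x}\Bigr).
\]
So all these functions are finite for $x>0$, and $\Phi_{k+1}=-\Phi_k'/\rho$.

Define $\psi$ by $\psi(\Psi(x))=\Phi_0(x)=e^{-x^2}$. Then
$(-1)^k\psi^{(k)}(\Psi(x))=\Phi_k(x)\ge0$. Thus $\psi$ is completely monotone, with
$\psi(0)=1$ and $\psi(\infty)=0$. So it is the Laplace transform of a random variable
$\Theta\in(0,\infty)$, and $\Phi_k(x)=\E[\Theta^ke^{-\Theta\Psi(x)}]$. Integrating out $u$
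in Lemma~\ref{lem:cuts}, we get
\[
\P(X_1\in dx_1,\dots,X_k\in dx_k,\ X_{k+1}>x)
=\E\Bigl[e^{-\Theta\Psi(x)}\prod_{i=1}^k\Theta\rho(x_i)\Bigr]\,dx_1\cdots dx_k.
\]
This is the law of a Poisson process with random intensity $\Theta\rho$. We may therefore
take $\Theta=\lim_kk/\Psi(X_k)$. The closure in $\cB$ of the collected tree is the
required subtree.

Now let $\rho(t)=(\ell+1)t^\ell$. If $\ell\ge1$, then $t/\rho(t)$ is completely monotone.
By scaling, the subtree just constructed is $\Theta^{-\delta}\cdot\cT$, with $\cT$
independent of $\Theta$. If $\ell<1$, every positive multiple of $\cT$ has Hausdorff
dimension $1+1/\ell>2$, so it cannot be a subtree of $\cB$.
\end{proof}

For integer $\ell$, the factor $\Theta^{-\delta}$ has the same law as $W$. This confirms
the law in Theorem~\ref{thm:main}(b) by a different calculation.

\section{Finite-dimensional distributions}\label{sec:fdd}

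In this section $\rho(x)=(\ell+1)x^\ell$ and $\Psi(x)=x^{\ell+1}$, with $\ell>0$ real. Let
$\cT[x]$ be the subtree of $\cT$ formed by the part $[0,x]$ of the half-line.

\begin{proof}[Proof of Theorem~\ref{thm:fdd}]
Fix $X$ and sample $k$ independent uniform points of $\cT[X]$. For $x\le X$, project the
samples onto $\cT[x]$. Partition $[k]$ according to equality of the projections, and call
a block active if its projection is the point $x$ itself. Let $x$ decrease from $X$,
revealing the cut points above $x$ and, at each level, the partition and the active
block.

We claim that at level $x$, given what has been revealed, the projections of the inactive
blocks are independent and uniform on $[0,x]$, and are independent of $\cT[x]$. This
holds at $x=X$. As $x$ decreases, the state changes in two ways.

First, the level may reach the projection of an inactive block $B'$. By the claim, this
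happens at rate $1/x$ for each such block. The projection of $B'$ is then $x$, so $B'$
merges with the active block, if there is one, and becomes active. The projections of
the other inactive blocks remain independent and uniform below the current level.

Second, the level may reach a cut point, which happens at rate $\rho(x)$. If there is an
active block, its projection moves to the point where the piece starting at $x$ was
glued. That point is uniform on $[0,x]$, and is independent of $\cT[x]$ and of the other
projections. So the block becomes inactive.

Thus the claim is preserved, and the state evolves as the chain in the statement. For all
but finitely many $x$, the point $x$ is an ancestor of exactly the samples in the active
block at level $x$. So the edge-length vector of the tree spanned by the samples is
$(L_B^X)$.

If $C_j\le X<C_{j+1}$, the normalized length measures on $\cT[X]$ and $\cT[C_j]$ differ in
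total variation by at most $1-C_j/C_{j+1}$, which tends to zero almost surely. So the
normalized length measure on $\cT[X]$ converges weakly to $\mu$. Let $h_{ij}$ be the
height of the most recent common ancestor of samples $i$ and $j$. It is a continuous
function of the two samples, and
\[
L_B=\Bigl(\min_{i,j\in B}h_{ij}-\max_{i\in B,\,j\notin B}h_{ij}\Bigr)^+,
\]
where an empty maximum is $0$. Hence $(L_B^X)$ converges in distribution to $(L_B)$.

Finally, let $\phi_{(\pi,B)}(x)$ be the expectation of
$\exp(-\sum_{B'}\lambda_{B'}L^x_{B'})$ for the chain started from $(\pi,B)$ at level $x$.
The backward equation is $\phi'=(\mathsf A(x)-\mathsf D)\phi$. We have
$\phi(0+)=\mathbf 1$ because the total active time is at most $x$. For any other solution
with this boundary value, apply the Feynman--Kac formula between the levels $x$ and
$\eps$, and let $\eps\to0$. This shows that it equals $\phi$.
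\end{proof}

In the Brownian case, the first $k$ pieces of the line-breaking construction already have
the $k$th finite-dimensional distribution. The chain shows that this fails for every
other exponent.

\begin{cor}
The mean height of a point sampled from $\mu$ is
$\frac12\Gamma(1+2\delta)\Gamma(1-\delta)$. This equals the mean length
$\E C_1=\Gamma(1+\delta)$ of the first piece only when $\ell=1$.
\end{cor}

\begin{proof}
Take $k=1$, so that the chain has two states. The probability $v(x)$ of being active at
level $x$ solves $-v'=(1-v)/x-\rho v$ with $v(X)=0$. Hence
\[
v(x)=\int_x^Xxs^{-2}e^{-(\Psi(s)-\Psi(x))}\,ds.
\]
Two-state chains can be coupled monotonically, so $L^X_{\{1\}}$ is stochastically
increasing in $X$, and its mean converges to $\E L_{\{1\}}$. Integrating over $x$ and
substituting $x=us$, we get
\[
\E L_{\{1\}}=\Gamma(1+\delta)\int_0^1u\,(1-u^{1/\delta})^{-\delta}\,du
=\tfrac12\Gamma(1+2\delta)\Gamma(1-\delta).
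\]
The ratio of this to $\Gamma(1+\delta)$ equals $1$ at $\delta=1/2$. It is strictly
increasing in $\delta$, because $\Gamma'/\Gamma$ is strictly increasing.
\end{proof}

\end{document}
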